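\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bftheta}{\boldsymbol{\theta}}

\begin{document}

\title[Short proofs of $\eps$-removal estimates]
{Short proofs of $\eps$-removal estimates for $k$-th powers and paraboloids}
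\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the truncated restriction estimates of Henriot and Hughes
for the $k$-th powers and for the $k$-paraboloids
\[
\{ (n_1,\dots,n_d,n_1^k + \dotsb + n_d^k) \,:\, |n_1|,\dots,|n_d| \leq N \}.
\]
For the paraboloids, we run the Tomas--Stein argument on the cosets of one subgroup
of prime order of the circle. This requires no decomposition of the kernel into arcs,
no divisor bounds and no interpolation. It also reaches the whole supercritical range
in every dimension, with a truncated weak-type bound at the critical exponent.
For the powers, we reduce the known argument to a single level set estimate.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\bfP = (P_1,\dots,P_r)$ be a system of integer polynomials in $d$ variables,
whose degrees add up to $K$. To a sequence $a : \Z^d \to \C$ supported on $[-N,N]^d$
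we attach the exponential sum
\[
F_a(\bfx) = \sum_{\bfn} a(\bfn)\, e\big( \bfP(\bfn) \cdot \bfx \big)
\qquad (\bfx \in \T^r).
\]
For the systems considered here, the discrete restriction conjecture predicts that
\begin{equation}
\label{eq:full}
\int_{\T^r} |F_a|^p \dd m \lesssim N^{\frac{dp}{2} - K} \|a\|_2^p
\end{equation}
for all supercritical exponents $p > \frac{2K}{d}$. Our subject is the truncated form
\begin{equation}
\label{eq:trunc}
\int_{|F_a| \geq N^{d/2 - \zeta} \|a\|_2} |F_a|^p \dd m
\lesssim N^{\frac{dp}{2} - K} \|a\|_2^p,
\end{equation}
where $\zeta > 0$. If~\eqref{eq:full} is known at some exponent up to a factor $N^\eps$,
then~\eqref{eq:trunc} removes that factor at larger exponents.

Such estimates go back to Bourgain's work on the squares~\cite{B89} and on the
paraboloid~\cite{B93}. Killip and Vi\c{s}an~\cite{KV} gave another argument, valid for
irrational paraboloids, which removes the loss from the supercritical bounds of Bourgain
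and Demeter~\cite{BD}. Henriot and Hughes~\cite{HH} extended Bourgain's method to degrees
$k \geq 3$. We reprove their three main theorems, and strengthen two of them.
Throughout, we write
\[
\tau = \max\Big( 2^{1-k}, \frac{1}{k(k-1)} \Big).
\]
The first result is~\cite[Theorem~1.1]{HH}.

\begin{theorem}
\label{thm:powers}
Let $k \geq 3$ and $\bfP = (x^k)$. Then~\eqref{eq:trunc} holds for $p > 2k$ and
$\zeta < \frac{\tau}{2}$, and~\eqref{eq:full} holds for $p > 2 + \frac{2(k-1)}{\tau}$.
\end{theorem}

Hypothesis~K is the assertion that every $n \geq 1$ has $O_\eps(n^\eps)$ representations
as a sum of $k$ positive $k$-th powers. As in~\cite[Corollary~1.2]{HH}, it would complete the range.

\begin{corollary}
\label{cor:hypK}
Let $k \geq 3$ and $\bfP = (x^k)$. Under Hypothesis~K for this $k$,
the bound~\eqref{eq:full} holds for all $p > 2k$.
\end{corollary}

The second result concerns the $k$-paraboloids.

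\begin{theorem}
\label{thm:parab}
Let $d \geq 1$, $k \geq 3$ and $\bfP = (x_1,\dots,x_d,x_1^k + \dotsb + x_d^k)$.
Then~\eqref{eq:trunc} holds for $p > \frac{2(d+k)}{d}$ and $\zeta < \frac{d\tau}{2}$,
and~\eqref{eq:full} holds for $p > 2 + \frac{2k}{d\tau}$.
\end{theorem}

Henriot and Hughes prove the truncated estimate in this range when
$d < \frac{k^2-2k}{1-k\tau}$ \cite[Theorem~1.4]{HH}. For general $d$ they prove it for
$p > \frac{2(d+2k)}{d}$, along with the statement on~\eqref{eq:full} \cite[Theorem~1.3]{HH}.
Theorem~\ref{thm:parab} contains both results. We deduce it from a weak-type bound at the
critical exponent, Theorem~\ref{thm:weak}.

The proof in~\cite{HH} cuts the kernel into a two-parameter family of major arc pieces and
corrects their means, which is where the condition on $d$ enters. It then estimates the pieces
through Ramanujan sums, the distribution of a divisor function, and interpolation.
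We replace all of this by one observation. Let $\alpha$ be the variable dual to
$n_1^k + \dotsb + n_d^k$, and let $Q$ be a prime somewhat smaller than $N^k$.
No nonzero element of $Q^{-1}\Z/\Z$ is very close to a fraction with small denominator,
so the kernel is small at all these values of $\alpha$. If we confine $\alpha$ to a coset of this
subgroup, the off-diagonal terms in the Tomas--Stein inequality can therefore be absorbed,
while Bessel's inequality bounds the diagonal terms. Averaging over the cosets finishes the proof.

The closest earlier argument, and the one that suggested ours, is due to
Wei~\cite[Lemma~2.2 and Proposition~3.4]{Wei}, who credits work of Lewko on the squares.
For $k=2$, Wei applies a $TT^*$ argument on the cosets of $Q^{-1}\Z^{d+1}/\Z^{d+1}$ to the
projection onto the paraboloid modulo $Q$, absorbs the off-diagonal terms and averages over the cosets.
That projection admits unwanted frequencies, which are controlled by a sum over many primes.
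We discretize only $\alpha$ and work with $F_a$ itself, so that no such error arises and one prime is enough.
The idea of sampling the kernel near fractions with large denominator appears in the work of
Hu and Li~\cite{HL}, who average over the denominators and lose a factor $N^\eps$.
Splitting a set of large values so that off-diagonal terms can be absorbed is also
familiar from Huxley's work on Dirichlet polynomials~\cite{Huxley}.

For Theorem~\ref{thm:powers} we keep the ingredients of~\cite{B89} and~\cite{HH}, namely a positive
majorant and moments of a divisor sum. The simplification is that one estimate for one fixed majorant
handles all levels at once. It replaces the two level set estimates of~\cite[Section~4]{HH}, the step
that combines them, the level-dependent major arcs and the auxiliary frequency cutoff.
As in~\cite[Section~2]{KV}, we set the zero frequency aside before taking moments.

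The only substantial input from outside is a group of standard bounds for one-variable
exponential sums and integrals. These are stated in Appendix~\ref{sec:weyl}.

\section{Notation}
\label{sec:notation}

We write $\T = \R/\Z$ and $e(x) = e^{2\pi i x}$, and $\|x\|$ is the distance from $x$ to $\Z$.
Haar probability measure on $\T^r$ is denoted by $\mathrm{d}m$, and the measure of a set $E$ by $|E|$.
Fourier coefficients are $\wh{f}(\bfn) = \int f(\bfx) e(-\bfn \cdot \bfx) \dd m(\bfx)$.
Implied constants may depend on $d$, $k$ and the fixed parameters $p, \zeta, \eps, s, B$,
but not on $N$, $a$ or $\lambda$.

From now on $\bfP$ is one of the two systems above. We normalize $\|a\|_2 = 1$ and put
\[
F(\bfx) = \sum_{\bfn \in [-N,N]^d} e\big( \bfP(\bfn) \cdot \bfx \big),
\qquad
E_\lambda = \{ |F_a| \geq \lambda \} \quad (\lambda > 0).
\]
Since $|F_a| \leq (3N)^{d/2}$, our theorems are trivial for bounded $N$, and we assume that $N$ is a large integer.
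Note that $\tau \leq \frac14$ and $k\tau < 1$ for $k \geq 3$.

\section{Analytic preliminaries}
\label{sec:prelims}

We begin with the usual reduction to level sets.

\begin{lemma}
\label{lem:integrate}
Suppose that for every $0 < \zeta < \frac{d\tau}{2}$ and $p > \frac{2K}{d}$ there is $p_1 < p$ such that
\begin{equation}
\label{eq:level}
|E_\lambda| \lesssim N^{\frac{dp_1}{2} - K} \lambda^{-p_1}
\qquad \text{for } \lambda \geq N^{d/2 - \zeta}.
\end{equation}
Then~\eqref{eq:trunc} holds for all such $\zeta$ and $p$, and~\eqref{eq:full} holds for
$p > 2 + \frac{2(K-d)}{d\tau}$.
\end{lemma}

\begin{proof}
The integral in~\eqref{eq:trunc} is at most the sum of $(2\lambda)^p |E_\lambda|$ over
$\lambda = 2^j N^{d/2-\zeta} \leq (3N)^{d/2}$, $j \geq 0$. By~\eqref{eq:level}, this is bounded by an
increasing geometric series with last term $O(N^{dp/2-K})$.

The map $\bfP$ is at most two-to-one, so $\|F_a\|_2^2 \leq 2$ and
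\[
\int_{|F_a| < N^{d/2-\zeta}} |F_a|^p \dd m \leq 2 N^{\frac{dp}{2} - d - \zeta(p-2)}.
\]
If $p > 2 + \frac{2(K-d)}{d\tau}$, then $p > \frac{2K}{d}$, and we can choose $\zeta < \frac{d\tau}{2}$ with
$\zeta(p-2) \geq K-d$. This gives~\eqref{eq:full}.
\end{proof}

We need the Tomas--Stein inequality for a general measure.

\begin{lemma}
\label{lem:TS}
Let $\mu$ be a finite positive measure on $\T^r$, and let $f = 1_{E_\lambda} F_a/|F_a|$. Then
\begin{equation}
\label{eq:TS}
\lambda^2 \mu(E_\lambda)^2
\leq \iint F(\bfx - \bfy) \overline{f(\bfx)} f(\bfy) \dd\mu(\bfx) \dd\mu(\bfy).
\end{equation}
\end{lemma}

\begin{proof}
Put $b(\bfn) = \int f(\bfx) e(-\bfP(\bfn) \cdot \bfx) \dd\mu(\bfx)$ for $\bfn \in [-N,N]^d$. Then
\[
\lambda \mu(E_\lambda) \leq \int F_a \overline{f} \dd\mu
= \sum_{\bfn} a(\bfn) \overline{b(\bfn)} \leq \|b\|_2,
\]
and $\|b\|_2^2$ is the right-hand side of~\eqref{eq:TS}.
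\end{proof}

Finally, define a Weyl sum and a height function by
\[
T(\alpha,\theta) = \sum_{|n| \leq N} e(\alpha n^k + \theta n),
\qquad
H(\alpha) = \min_{q \geq 1} \big( q + N^k \|q\alpha\| \big),
\]
where $q$ runs over the integers. The classical major and minor arc bounds combine to give
\begin{equation}
\label{eq:weyl}
|T(\alpha,\theta)| \lesssim_\eps N H(\alpha)^{-1/k} + N^{1-\tau+\eps}
\qquad (\alpha, \theta \in \T).
\end{equation}
The derivation is in Appendix~\ref{sec:weyl}.

\section{Restriction estimates for $k$-th powers}
\label{sec:powers}

In this section $\bfP = (x^k)$, so that $d = 1$, $K = k$ and $F = T(\,\cdot\,,0)$.
We first dispose of the corollary.

\begin{proof}[Proof of Corollary~\ref{cor:hypK}, given Theorem~\ref{thm:powers}]
If $a$ is supported on $[1,N]$, then Plancherel, Cauchy--Schwarz and Hypothesis~K give
$\|F_a\|_{2k}^{2k} = \|F_a^k\|_2^2 \lesssim_\eps N^\eps$.
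Splitting $a$ according to the sign of $n$ extends this bound to all $a$.
Hence for $p > 2k$ the set $\{|F_a| < N^{1/2-\zeta}\}$ contributes $O(N^{p/2 - k - \zeta(p-2k) + \eps})$
to $\int |F_a|^p \dd m$. Take $\zeta = \tau/4$ and $\eps = \zeta(p-2k)$, and apply~\eqref{eq:trunc}.
\end{proof}

We turn to the theorem. Fix a real number $s > 1$ and an integer $B \geq 2$, and put
\[
M = N^k, \qquad V(\alpha) = \sum_{1 \leq q \leq N} \big( q + M \|q\alpha\| \big)^{-s}.
\]
The minimum defining $H$ is attained either at some $q \leq N$ or at some $q > N$, so $H^{-s} \leq V + N^{-s}$.
Thus~\eqref{eq:weyl}, with $\eps = \tau - \tau/s$, gives
\begin{equation}
\label{eq:majorant}
|F/N|^{ks} \lesssim V + N^{-k\tau}.
\end{equation}

\begin{proposition}
\label{prop:V}
We have $\wh{V}(0) \lesssim N^{1-k}$ and $\sum_{\ell \neq 0} |\wh{V}(\ell)|^B \lesssim M^{1-B}$.
\end{proposition}

\begin{proof}
The function $(q + M\|x\|)^{-s}$ on $\T$ has integral $O(q^{1-s}/M)$ and total variation at most $2q^{-s}$.
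Its $j$-th Fourier coefficient is therefore $O(q^{1-s}/(M + q|j|))$.
The substitution $x = q\alpha$ moves this coefficient to the frequency $qj$, so
\[
|\wh{V}(\ell)| \lesssim \frac{1}{M + |\ell|} \sum_{q \leq N,\ q \mid \ell} q^{1-s}
\qquad (\ell \in \Z).
\]
The case $\ell = 0$ gives the first claim. For the second, expand the $B$-th power and write
$L = \operatorname{lcm}(q_1,\dots,q_B) \leq q_1 \cdots q_B$. Comparing the inner sum below with an integral, we get
\[
\sum_{\ell \neq 0} |\wh{V}(\ell)|^B
\lesssim \sum_{q_1,\dots,q_B} L^{1-s} \sum_{j \geq 1} (M + jL)^{-B}
\leq M^{1-B} \sum_{q_1,\dots,q_B} L^{-s}.
\]
By the divisor bound, each value of $L$ comes from $O_\eps(L^\eps)$ tuples. As $s > 1$, the last sum is $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Given $0 < \zeta < \tau/2$ and $p > 2k$, choose $s > 1$ and $B$ such that
\[
2s\zeta < \tau, \qquad p_1 := \frac{2ksB}{B-1} < p.
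\]
Let $\lambda = \eta N^{1/2}$ with $\eta \geq N^{-\zeta}$. Write $E = E_\lambda$ and $g = 1_E$, and assume that $|E| > 0$.
By Lemma~\ref{lem:TS} for Haar measure, the mean of $|F(x-y)|/N$ over $E \times E$ is at least $\eta^2$.
Jensen's inequality, \eqref{eq:majorant} and Parseval's identity then give
\[
\eta^{2ks} \lesssim N^{-k\tau} + |E|^{-2} \sum_{\ell \in \Z} |\wh{V}(\ell)|\, |\wh{g}(\ell)|^2.
\]
The frequency $\ell = 0$ contributes $\wh{V}(0) \lesssim N^{-k\tau}$. For the others we use H\"older's inequality
and Proposition~\ref{prop:V}, with $\|\wh{g}\|_\infty = \|\wh{g}\|_2^2 = |E|$:
\[
\sum_{\ell \neq 0} |\wh{V}|\, |\wh{g}|^2
\leq \Big( \sum_{\ell \neq 0} |\wh{V}|^B |\wh{g}|^2 \Big)^{\frac1B}
\Big( \sum_{\ell} |\wh{g}|^2 \Big)^{1-\frac1B}
\lesssim |E|^2 \big( M|E| \big)^{\frac1B - 1}.
\]
Hence $\eta^{2ks} \lesssim N^{-k\tau} + (M|E|)^{1/B-1}$.
Since $\eta^{2ks} \geq N^{-2ks\zeta}$ and $2s\zeta < \tau$, the first term on the right can be absorbed for large $N$.
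We obtain $|E| \lesssim N^{-k} \eta^{-p_1}$, which is~\eqref{eq:level}, and Lemma~\ref{lem:integrate} applies.
\end{proof}

\section{Restriction estimates for $k$-paraboloids}
\label{sec:parab}

Now let $\bfP = (x_1,\dots,x_d,x_1^k + \dotsb + x_d^k)$, so that $K = d+k$.
We write points of $\T^{d+1}$ as $(\alpha,\bftheta)$, where $\alpha \in \T$ is dual to $n_1^k + \dotsb + n_d^k$
and $\bftheta \in \T^d$ is dual to $\bfn$. Then $F(\alpha,\bftheta) = \prod_{i=1}^d T(\alpha,\theta_i)$.

\begin{theorem}
\label{thm:weak}
Let $d \geq 1$, $k \geq 3$ and $0 < \zeta < \frac{d\tau}{2}$. Then
\[
|E_\lambda| \lesssim \lambda^{-\frac{2(d+k)}{d}} \qquad \text{for } \lambda \geq N^{d/2-\zeta}.
\]
\end{theorem}

This is~\eqref{eq:level} with $p_1 = \frac{2K}{d}$, so Theorem~\ref{thm:parab} follows from it by
Lemma~\ref{lem:integrate}. The main step is the next proposition.

\begin{proposition}
\label{prop:coset}
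Let $\lambda > 0$, and let $Q$ be a positive integer such that
\begin{equation}
\label{eq:offdiag}
|F(j/Q,\bftheta)| \leq \lambda^2/2 \qquad \text{for all integers } 0 < j < Q \text{ and all } \bftheta \in \T^d.
\end{equation}
Then $|E_\lambda| \leq 2/(Q\lambda^2)$.
\end{proposition}

\begin{proof}
Fix $\alpha \in \T$. Let $\mu$ be the sum of the Haar probability measures on the $Q$ slices
$\{\alpha + j/Q\} \times \T^d$, $0 \leq j < Q$, and put $S(\alpha) = \mu(E_\lambda)$.
With $f$ as in Lemma~\ref{lem:TS}, write $f_j = f(\alpha + j/Q, \,\cdot\,)$.

In~\eqref{eq:TS}, the pairs $(\bfx,\bfy)$ lying on different slices contribute at most
$\frac12 \lambda^2 S(\alpha)^2$, by~\eqref{eq:offdiag}.
Since $F(0,\bftheta) = \sum_{\bfn \in [-N,N]^d} e(\bfn \cdot \bftheta)$, the pairs lying on a common slice contribute
\[
\sum_j \sum_{\bfn \in [-N,N]^d} |\wh{f_j}(\bfn)|^2 \leq \sum_j \|f_j\|_2^2 = S(\alpha),
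\]
by Bessel's inequality. Thus $\lambda^2 S(\alpha)^2 \leq \frac12 \lambda^2 S(\alpha)^2 + S(\alpha)$,
and so $S(\alpha) \leq 2/\lambda^2$. By Fubini's theorem, $\int_\T S(\alpha) \dd\alpha = Q |E_\lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Put $X = \lambda^{2/d}$ and $\eps = \frac{\tau}{2} - \frac{\zeta}{d} > 0$, so that
$X \geq N^{1-\tau+2\eps} \geq N^{3/4}$.
Let $c > 0$ be a small constant. By Bertrand's postulate there is a prime $Q$ with
$\frac12 (cX)^k < Q \leq (cX)^k$.

Let $0 < j < Q$. As $Q$ is prime, we have $\|qj/Q\| \geq 1/Q$ for $1 \leq q < Q$, and hence
\[
H(j/Q) \geq \min(Q, N^k/Q).
\]
By~\eqref{eq:weyl}, there is a constant $C = C(k,\eps)$ such that, for all $\theta$,
\[
|T(j/Q,\theta)| \leq C \big( Q^{1/k} + N Q^{-1/k} + N^{1-\tau+\eps} \big)
\leq C \big( c + 2c^{-1} N^{-1/2} + N^{-\eps} \big) X.
\]
With $c = 1/(4C)$ and $N$ large, this is at most $X/2$.
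Therefore $|F(j/Q,\bftheta)| \leq (X/2)^d \leq \lambda^2/2$, and Proposition~\ref{prop:coset} gives
\[
|E_\lambda| \lesssim X^{-k} \lambda^{-2} = \lambda^{-\frac{2(d+k)}{d}}. \qedhere
\]
\end{proof}

\begin{remark}
For the $k$-th powers the slices are points, and the diagonal terms contribute $(2N+1)S(\alpha)$.
The coset argument then reaches only $p > 2k+2$. This is why Section~\ref{sec:powers} proceeds differently.
\end{remark}

\appendix

\section{Bounds on Weyl sums}
\label{sec:weyl}

We derive~\eqref{eq:weyl} in the standard way from the following published results.
In them, $k \geq 3$, and $b$ and $q \geq 1$ are coprime integers.

\begin{enumerate}
\item[(W)]
If $|\alpha - b/q| \leq q^{-2}$, then uniformly in $\theta$,
\[
\Big| \sum_{n=1}^N e(\alpha n^k + \theta n) \Big|
\lesssim_\eps N^{1+\eps} \Big( \frac1q + \frac1N + \frac{q}{N^k} \Big)^{\tau}.
\]
The exponent $2^{1-k}$ is Weyl's, and $\frac{1}{k(k-1)}$ comes from the Vinogradov mean value
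theorem~\cite{BDG}. See~\cite[Theorems~4 and~5]{B17}.

\item[(G)]
Uniformly in $h \in \Z$, we have $\big| \sum_{u \bmod q} e((bu^k + hu)/q) \big| \lesssim q^{1-1/k}$.
This is Hua's bound, in the form without a factor $q^\eps$ proved in~\cite{Chen,Stechkin}.

\item[(C1)]
If $\phi$ is real, $\phi'$ is monotone and $|\phi'| \leq \frac34$ on $[0,N]$, then
$\sum_{n=1}^N e(\phi(n)) = \int_0^N e(\phi(x)) \dd x + O(1)$ \cite[Lemma~4.8]{Titchmarsh}.

\item[(C2)]
If $\phi$ is real and smooth, $|\phi^{(j)}| \geq \rho > 0$ on $[0,N]$, and either $j \geq 2$, or $j = 1$ and
$\phi'$ is monotone, then $\big| \int_0^N e(\phi(x)) \dd x \big| \lesssim_j \rho^{-1/j}$
\cite[Chapter~VIII, Proposition~2]{Stein}.
\end{enumerate}

\begin{proposition}
The bound~\eqref{eq:weyl} holds for every $\eps > 0$.
\end{proposition}

\begin{proof}
Since $H$ is even, it is enough to bound the part $T_+$ of the sum with $1 \leq n \leq N$.
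By Dirichlet's theorem, $\alpha = b/q + \beta$ with $(b,q) = 1$, $q \leq 4kN^{k-1}$ and
$|\beta| \leq 1/(4kqN^{k-1})$. If $q > N$, then (W) gives $|T_+| \lesssim_\eps N^{1-\tau+\eps}$.

Suppose that $q \leq N$. Expand $n \mapsto e(bn^k/q)$ in the characters of $\Z/q\Z$.
The coefficients are $O(q^{-1/k})$ by (G), so
\[
|T_+| \lesssim q^{-1/k} \sum_{\gamma} \Big| \sum_{n=1}^N e(\beta n^k + \gamma n) \Big|,
\]
where $\gamma$ runs over the $q$ points of $\theta + q^{-1}\Z$ in $(-\frac12,\frac12]$.
On $[0,N]$, the derivative of $\beta x^k + \gamma x$ is monotone and lies within $1/(4q)$ of $\gamma$.
By (C1), each inner sum equals the corresponding integral up to $O(1)$.
At most three values of $\gamma$ satisfy $|\gamma| \leq 1/q$. For these, the trivial bound and (C2) with $j = k$
show that the integral is $O(N(1 + N^k|\beta|)^{-1/k})$.
For the other values it is $O(1/|\gamma|)$, by (C2) with $j = 1$. Altogether,
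\[
|T_+| \lesssim N \big( q + N^k q|\beta| \big)^{-1/k} + q^{1-1/k} \log 2q.
\]
The first term is at most $N H(\alpha)^{-1/k}$, because $q|\beta| \geq \|q\alpha\|$.
The second is $O(N^{1-\tau})$, because $q \leq N$ and $\tau < 1/k$.
\end{proof}

\begin{remark}
The sharp form of (G) matters only for the endpoint in Theorem~\ref{thm:weak}.
The form with a factor $q^\eps$, which is the one used in~\cite{HH}, gives~\eqref{eq:weyl} with
$H^{-1/\kappa}$ in place of $H^{-1/k}$, for any $\kappa > k$. With $\kappa$ close to $k$, this still proves
Theorems~\ref{thm:powers} and~\ref{thm:parab}. One uses the power $\kappa s$ in~\eqref{eq:majorant}, and in
Section~\ref{sec:parab} one takes $Q$ of size $N^k (cX/N)^{\kappa}$, which gives~\eqref{eq:level} with
$p_1 = 2 + 2\kappa/d$.
\end{remark}

\end{document}
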